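\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ex}{\operatorname{ex}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\title[On Lattice Tilings by Small Lee Balls]{On Lattice Tilings by Small Lee Balls: A Summation Identity, Boundary Classes, and a Proof by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Golomb and Welch conjectured that Lee balls of radius $r$ do not tile $\Z^n$ when $n\ge3$ and $r\ge2$. Xiao and Zhou found all coefficients of the Q-polynomials of Lee balls and described lattice tilings by group-ring equations. They then showed by computer that no lattice tiling exists when the ball has fewer than $2^{30}$ points, with two possible exceptions. Chen, Huang and Luo have since proved the whole conjecture by a long argument.

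We give short proofs of the three theorems of Xiao and Zhou. The two formulas follow from one elementary recursion. The nonexistence theorem is proved without exceptions and without a computer, by counting and a small table of prime powers. For radii $2$ and $3$ the argument works in every dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Packing and tiling problems ask how well copies of one shape can fill a space. When the copies are translates by a lattice and leave no gaps, the shape is a system of representatives for a quotient group, and geometry turns into algebra. Haj\'os's solution of Minkowski's problem on cube tilings is the classical example. This paper concerns the same passage for balls of the $\ell_1$ metric on $\Z^n$.

\subsection{Golomb--Welch Conjecture}
For $x\in\Z^n$ put $|x|=\sum_i|x_i|$. The \emph{Lee ball} of radius $r$ is $B^n(r)=\{x\in\Z^n:|x|\le r\}$. A \emph{tiling} is a partition of $\Z^n$ into translates of $B^n(r)$. It is a \emph{lattice tiling} if the centers form a subgroup.

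Golomb and Welch \cite{GW} constructed tilings for $n\le2$ and for $r=1$, and conjectured that no other parameters occur. The next result is due to Horak \cite{Horak} for $n\le5$. For $n\ge6$ it is Post's bound \cite{Post}, in the form proved by Horak and Kim \cite[Theorem 13]{HK}. It is the only nonexistence result that we quote, and Xiao and Zhou rely on it too.

\begin{thm}[\cite{Horak,HK,Post}]\label{thm:post}
If $r\ge2$ and $3\le n\le\sqrt2\,(r+\frac12)+\frac32$, then $B^n(r)$ does not tile $\Z^n$.
\end{thm}

\subsection{Lattice Tilings of $\Z^n$ by Lee Balls}
Kim \cite{Kim} attacked radius $2$ with symmetric polynomials. Qureshi \cite{Qureshi} extended the method through the \emph{Q-polynomials}
\[
Q^k_{B^n(r)}(X)=\sum_{b\in B^n(r)}\langle X,b\rangle^{2k},\qquad X=(X_1,\dots,X_n).
\]
Group-ring equations for radii $2$ and $3$ were given by T.~Zhang and Zhou \cite{ZZ}, and Leung and Zhou \cite{LZ} used them to settle radius $2$.

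Xiao and Zhou \cite{XZ} carried both methods to every radius. Their main nonexistence result, \cite[Theorem 5.1]{XZ}, excludes all pairs $(n,r)$ with $n\ge3$, $r\ge2$ and $|B^n(r)|<2^{30}$, apart from $(35,3)$ and $(805,3)$. Its proof runs an algorithm on $1{,}358$ pairs. The algorithm involves ideal membership, Fourier analysis over finite fields and exhaustive search. As reported in \cite{CHL1}, Bhattacharjee and Bhattacharya later removed the two exceptions.

Chen, Huang and Luo then proved the conjecture, first for lattices \cite{CHL1} and afterwards in general \cite{CHL2}. The lattice proof combines a convolution inequality on four orbits, second-moment bounds, collision and character estimates, and explicit polynomial certificates. It also quotes the theorem of Leung and Zhou.

\subsection{Our Contribution}
We reprove the three main theorems of \cite{XZ}. Write $\mathcal P(k)$ for the set of partitions $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $k$, and $m_\lambda(j)$ for the number of parts equal to $j$. Put $s_j=\sum_iX_i^j$ and $s_{2\lambda}=\prod_is_{2\lambda_i}$.

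\begin{thm}\label{thm:Q}
For $n,k\ge1$ and $r\ge0$ we have $Q^k_{B^n(r)}(X)=\sum_{\lambda\in\mathcal P(k)}c_\lambda s_{2\lambda}$, where
\[
c_\lambda=\frac{(2k)!}{\prod_i(2\lambda_i)!}\cdot\frac{2^\ell}{\prod_jm_\lambda(j)!}
\sum_{\substack{r_1+\dots+r_{\ell+1}=r\\ r_1,\dots,r_\ell\ge1,\ r_{\ell+1}\ge0}}|B^n(r_{\ell+1})|\prod_{i=1}^\ell r_i^{2\lambda_i-1}.
\]
\end{thm}

For a subset $T$ of a multiplicative group $G$, let $T^{(j)}=\sum_{g\in T}g^j\in\Z[G]$ and $T^{(\lambda)}=\prod_iT^{(\lambda_i)}$. An empty product is the identity $e$.

\begin{thm}\label{thm:ring}
Let $n,r\ge1$. The ball $B^n(r)$ has a lattice tiling if and only if some abelian group $G$ of order $|B^n(r)|$ has an inverse-closed subset $T\ni e$ of size $2n+1$ with
\[
G=\sum_{t=0}^{\lfloor r/2\rfloor}(-1)^t\binom nt\sum_{\lambda\in\mathcal P(r-2t)}\frac{T^{(\lambda)}}{\prod_i\lambda_i\prod_jm_\lambda(j)!}.
\]
\end{thm}

Our principal aim is the following theorem, which contains \cite[Theorem 5.1]{XZ}.

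\begin{thm}\label{thm:main}
Let $n\ge3$ and $r\ge2$. If $|B^n(r)|<2^{30}$, or if $r\le3$, then there is no lattice tiling of $\Z^n$ by $B^n(r)$.
\end{thm}

The idea is to add up the words of weight at most $r+1$ in one coset of the lattice. For many cosets $g$, the sum is a short word representing $mg$, where $m$ depends only on $n$ and $r$. Usually this forces multiplication by $m$ to have a kernel that is too large for the order of the group. In the remaining case, the image of $B^n(r-1)$ would be nearly invariant under certain translations, and a short injection shows that these translations must be zero.

This starting point is due to Chen, Huang and Luo. Lemma~\ref{lem:boundary}, the count \eqref{eq:Y} and the inequality behind Proposition~\ref{pro:count}(a) are from \cite[Section 3.2]{CHL1}, and Proposition~\ref{pro:count}(b) is a variant of the simplest case of their parity bound. Lemma~\ref{lem:overlap} is a crude form of their intersection lemma, and Proposition~\ref{pro:kernel} follows their idea of counting collisions. The configuration in Proposition~\ref{pro:lines} was studied by J.~Zhang and Zhou \cite{JZ} with a rank argument. We use instead the basic observation of de Bruijn and Erd\H os \cite{dBE}. All of these statements are proved in full below.

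The simplification comes from two observations. The crude intersection bound has a proof of a few lines. Moreover, applying it twice (Propositions~\ref{pro:kernel} and~\ref{pro:mu}) settles the case in which counting alone gives nothing. As a result we need no characters, second-moment estimates or certificates, and we do not use the theorem of Leung and Zhou.

\subsection{Organization of the paper}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:Q} proves Theorems~\ref{thm:Q} and~\ref{thm:ring}. Section~\ref{sec:nec} derives four necessary conditions for a lattice tiling, and Section~\ref{sec:main} applies them to prove Theorem~\ref{thm:main}. The last two sections are independent of Section~\ref{sec:Q}.

\section{Notations and Preliminaries}\label{sec:pre}
\subsection{Lattice Tilings by Lee Balls}
We fix $n$ and write $B(k)=B^n(k)$, which is empty for $k<0$. Elements $x\in\Z^n$ are called \emph{words}, and $|x|$ is the \emph{weight}. Let $S(k)$ be the set of words of weight $k$, and let
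\[
W(k)=S(k)\cup S(k-2)\cup S(k-4)\cup\cdots.
\]
Put $V_k=|B(k)|$, $\sigma_k=|S(k)|$, $N=V_r$ and $y=2n+1$. Central symmetry shows that $N$ is odd.

Passing to the quotient by the lattice, we see that a lattice tiling is the same thing as a homomorphism $\pi:\Z^n\to G$ that maps $B(r)$ bijectively onto an abelian group $G$. Since $B(2r)=B(r)-B(r)$, every nonzero word in $\ker\pi$ has weight at least $2r+1$.

A \emph{direction} is one of the $2n$ words $\pm\epsilon_i$, where $\epsilon_1,\dots,\epsilon_n$ is the standard basis. For a direction $t$ put $x_t=\langle x,t\rangle$. Define
\[
\supp x=\{t:x_t>0\},\qquad w(x)=|\supp x|,\qquad \ex(x)=|x|-w(x).
\]
A sum of $k$ directions always lies in $W(k)$.

\subsection{Sizes of Balls and Spheres}
We have $\sum_k\sigma_kq^k=(1+q)^n(1-q)^{-n}$ and $\sum_kV_kq^k=(1+q)^n(1-q)^{-n-1}$. Differentiating gives, for $k\ge1$,
\begin{equation}\label{eq:rec}
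k\sigma_k=2n|W(k-1)|\ge2n\sigma_{k-1},\qquad kV_k=yV_{k-1}+(k-1)V_{k-2}\ge 2nV_{k-1}.
\end{equation}
We also need
\begin{equation}\label{eq:excess}
\sum_{x\in S(k)}\ex(x)=(k-1)\sigma_{k-1}.
\end{equation}
The left side counts triples $(x,t,j)$ with $2\le j\le x_t$. The map $(x,t,j)\mapsto(x-t,t,j-1)$ matches them with the triples $(u,t,j)$ where $u\in S(k-1)$ and $1\le j\le u_t$, and these are counted by the right side.

By \eqref{eq:rec}, $r!\,N=M_r(y)$, where $M_0=1$, $M_1=y$ and $M_{k+1}=yM_k+k^2M_{k-1}$. Each $M_r$ is an even or an odd polynomial, and $N\ge y^r/r!$. In particular,
\[
M_2=y^2+1,\quad M_3=y^3+5y,\quad M_4=y^4+14y^2+9,\quad M_5=y^5+30y^3+89y.
\]
Finally, $|B^n(r)|=\sum_i2^i\binom ni\binom ri$. If $n_j$ and $r_j$ are the digits of $n$ and $r$ in a prime base $p$, the theorems of Lucas and Fermat therefore give the known rule
\begin{equation}\label{eq:lucas}
|B^n(r)|\equiv\prod_j|B^{n_j}(r_j)|\pmod p,\qquad\text{where }|B^0(k)|=1.
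\end{equation}

\section{Explicit Formulas for Q-Polynomials and Group-Ring Equations}\label{sec:Q}
Both formulas come from solving Newton's recursion; compare \cite[Section I.2]{Mac}.

\begin{lem}\label{lem:newton}
Let $A_1,A_2,\dots$ be commuting linear operators on a $\mathbb Q$-vector space. If vectors $h_k$ satisfy $kh_k=\sum_{j=1}^kjA_jh_{k-j}$ for $k\ge1$, then
\[
h_k=\sum_{\lambda\in\mathcal P(k)}\frac{A_{\lambda_1}\cdots A_{\lambda_\ell}h_0}{\prod_jm_\lambda(j)!}.
\]
\end{lem}
\begin{proof}
Use induction on $k$. After substitution into the recursion, the term indexed by $\lambda$ appears with the factor $\sum_jj\,m_\lambda(j)=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Let $I_r$ be the indicator function of $B(r)$. For every word $b$,
\begin{equation}\label{eq:parts}
b_iI_r(b)=\sum_{a\ge1}\bigl(I_{r-a}(b-a\epsilon_i)-I_{r-a}(b+a\epsilon_i)\bigr).
\end{equation}
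Both sides are odd in $b_i$, so we may assume $b_i\ge0$. Each of the first $b_i$ positive terms equals $I_r(b)$. The positive term of index $a+b_i$ cancels the negative term of index $a$, since both test whether $|b|+2a\le r$. This proves \eqref{eq:parts}.

Multiply \eqref{eq:parts} by $X_i\langle X,b\rangle^{2k-1}$ and sum over $b$ and $i$. The binomial theorem gives
\[
Q^k_{B(r)}=\sum_{j=1}^k2\binom{2k-1}{2j-1}s_{2j}\sum_{a=1}^ra^{2j-1}Q^{k-j}_{B(r-a)}.
\]
This is the recursion of Lemma~\ref{lem:newton} for the sequences $h_k(r)=Q^k_{B(r)}/(2k)!$ and the commuting operators
\[
(A_jh)(r)=\frac{2s_{2j}}{(2j)!}\sum_{a=1}^ra^{2j-1}h(r-a).
\]
Since $h_0(r)=|B(r)|$, the lemma gives the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Let $\pi:\Z^n\to G$ be any homomorphism. Label the $2n+1$ symbols $0,\pm\epsilon_i$ by their images, and let $T\in\Z[G]$ be the sum of the labels. Let $h_k$ be the sum, over all multisets of $k$ symbols, of the product of their labels. Removing $j$ copies of one symbol in every possible way gives $kh_k=\sum_jT^{(j)}h_{k-j}$. By Lemma~\ref{lem:newton}, the inner sum in the theorem is $h_{r-2t}$.

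The words of $B(r)$ correspond to the multisets of $r$ symbols that contain no pair $\{\epsilon_i,-\epsilon_i\}$. Inclusion--exclusion therefore gives
\[
\sum_{b\in B(r)}\pi(b)=\sum_t(-1)^t\binom nth_{r-2t}.
\]
So the equation in the theorem says exactly that $\pi$ is bijective on $B(r)$. If it is, the $2n+1$ labels are distinct. Conversely, $|G|$ is odd, so any set $T$ as in the theorem has the form $\{e,g_1^{\pm1},\dots,g_n^{\pm1}\}$, and we take $\pi(\epsilon_i)=g_i$.
\end{proof}

\section{Necessary Conditions for Existence}\label{sec:nec}
In this section $r\ge2$, the group $G$ is additive, and $\pi:\Z^n\to G$ is bijective on $B(r)$. Define integers $m$ and $z$ by
\[
y=(r+1)m-z,\qquad 0\le z\le r.
\]
Put $G[a]=\{g\in G:ag=0\}$ and $K=G[m]$.

\subsection{Boundary Classes}
A \emph{boundary class} is an element $g\in\pi(S(r))$. For such $g$ let
\[
F(g)=\{x\in B(r+1):\pi(x)=g\},\qquad f(g)=|F(g)|.
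\]
One word of $F(g)$ has weight $r$ and the others have weight $r+1$. Put
\[
Z(g)=\sum_{x\in F(g)}\ex(x),\qquad \eta(g)=\sum_{x\in F(g)}x.
\]
A direction $t$ is \emph{heavy} for $g$ if $x_t\ge2$ for some $x\in F(g)$. In that case $g-2\pi(t)\in\pi(B(r-1))$.

\begin{lem}\label{lem:boundary}
Let $g$ be a boundary class.
\begin{enumerate}
\item[(a)] Every direction lies in the support of exactly one word of $F(g)$.
\item[(b)] $Z(g)=z+(r+1)(f(g)-m)$, and $f(g)\ge m$.
\item[(c)] $\pi(\eta(g))=f(g)g$. Moreover, $\eta(g)$ is a sum of $Z(g)$ directions, and the directions that occur in this sum are precisely the heavy ones.
\item[(d)] The sum of $Z$ over all boundary classes is $r\sigma_r+(r-1)\sigma_{r-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $v\in B(r)$ represent $g-\pi(t)$. If $x\in F(g)$ and $t\in\supp x$, then $x-t\in B(r)$, so $x=v+t$. Conversely, $v+t\in F(g)$. If $t$ were not in its support, its weight would be $|v|-1<r$, which is impossible.

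(b) By (a), $Z(g)=(r+1)f(g)-1-2n$. The inequality follows from $Z(g)\ge0$ and $z\le r$.

(c) The first claim is clear. The $2n$ directions add up to $0$, so (a) gives
\[
\eta(g)=\sum_{x\in F(g)}\ \sum_{t\in\supp x}(x_t-1)t.
\]

(d) A word of $S(r+1)$ cannot have the same image as a word of $B(r-1)$. So the sets $F(g)$ partition $S(r)\cup S(r+1)$, and \eqref{eq:excess} applies.
\end{proof}

Let $Y$ be the set of boundary classes with $f(g)=m$. For $g\in Y$ we have
\begin{equation}\label{eq:scalar}
mg=\pi(\eta(g)),\qquad \eta(g)\in W(z).
\end{equation}
Every other boundary class has $Z(g)\ge z+r+1$. Hence Lemma~\ref{lem:boundary}(d) gives
\begin{equation}\label{eq:Y}
(r+1)|Y|\ge(z+1)\sigma_r-(r-1)\sigma_{r-1}.
\end{equation}
Since $\sigma_r=N-V_{r-1}$ and $\sigma_{r-1}\le V_{r-1}\le rN/(2n)$, it follows that
\[
|Y|\ge\delta N,\qquad\text{where}\quad \delta=\frac{z+1}{r+1}-\frac{r(z+r)}{2n(r+1)}.
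\]

\begin{pro}\label{pro:count}
\textup{(a)} If $z<r$, then
\[
|K|\ge\Theta:=\frac1{r+1}\Bigl(2n-\frac{r(r-1)}{z+1}\Bigr)\prod_{j=z+2}^r\frac{2n}j.
\]
\textup{(b)} If $z=1$, then $\delta<1/r$.
\end{pro}
\begin{proof}
(a) By \eqref{eq:scalar} and \eqref{eq:rec}, $|Y|\le|K|\,|W(z)|=|K|(z+1)\sigma_{z+1}/(2n)$. Combine this with \eqref{eq:Y} and with $\sigma_j\ge2n\sigma_{j-1}/j$.

(b) Suppose that $mG$ contains exactly $d$ of the elements $\pi(\epsilon_i)$. Then it contains their multiples by $-r,\dots,r$, so $|mG|\ge2rd+1$. By \eqref{eq:scalar}, $|Y|\le2d|K|=2dN/|mG|<N/r$.
\end{proof}

For $z=1$ we have $\delta=\frac2{r+1}-\frac r{2n}$. Part (b) thus excludes a set of dimensions of positive density for every radius, as was shown for $3\le r\le50$ in \cite{XZ}.

\begin{cor}\label{cor:z1}
Let $r\ge2$. If $r+1$ divides $2n+2$ and $n\ge\frac{r^2(r+1)}{2(r-1)}$, then $B^n(r)$ has no lattice tiling.
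\end{cor}

For example, this covers $(35,3)$ and $(805,3)$.

\subsection{Translates of the Inner Ball}
\begin{lem}\label{lem:overlap}
Let $0\ne k\in G$. There are at most $2V_{r-2}$ pairs $(u,u')$ of words in $B(r-1)$ with $\pi(u'-u)=k$. At most $2|W(r-2)|$ of them have both words in $W(r-1)$.
\end{lem}
\begin{proof}
Let $t$ be the first direction in $\supp(u'-u)$, in some fixed order. Then $u_t<0$ or $u'_t>0$. Replace the pair by $(u+t,u'+t)$ in the first case, and by $(u-t,u'-t)$ otherwise.

In each case a specified word has lost one unit of weight, so it lies in $B(r-2)$, or in $W(r-2)$ for the second claim. The other word lies in $B(r)$ and has a prescribed image, so it is determined by the first. The new pair in turn determines $u'-u$, then $t$, then the old pair.
\end{proof}

Let $\gamma_jN$ be the number of $g\in Y$ with $w(\eta(g))<j$. By \eqref{eq:scalar}, $\gamma_1\le|K|/N$, and $\gamma_1=0$ when $z$ is odd.

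\begin{pro}\label{pro:kernel}
If $K\ne0$, then $j(2\delta-1-\gamma_j)\le r(r-1)/n$ for every $j\ge1$.
\end{pro}
\begin{proof}
Fix $0\ne k\in K$. At least $(2\delta-1)N$ elements $g$ satisfy $g,g+k\in Y$. For these, $\eta(g)$ and $\eta(g+k)$ lie in $B(r)$ and have the same image, so they are equal. Every $t\in\supp\eta(g)$ is therefore heavy for both $g$ and $g+k$. By Lemma~\ref{lem:overlap}, a given $t$ has this property for at most $2V_{r-2}$ elements $g$. Counting the pairs $(g,t)$ gives
\[
j(2\delta-1-\gamma_j)N\le4nV_{r-2}\le r(r-1)N/n.\qedhere
\]
\end{proof}

When $z=r$, the word $\eta(g)$ is not short, and we need a second use of Lemma~\ref{lem:overlap}. Put $\mu=2m-1$. For $u\in S(r-1)$ and a direction $t$, call $(u,t)$ \emph{good} if $\pi(mu+\mu t)\in\pi(W(r-1))$, and \emph{bad} otherwise.

\begin{pro}\label{pro:mu}
Let $z=r$.
\begin{enumerate}
\item[(a)] Fewer than $3(r-1)\sigma_{r-1}$ pairs are bad.
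\item[(b)] If $K=0$, then $\mu\pi(\epsilon_i)=0$ for at least $n-4r+5$ indices $i$.
\end{enumerate}
\end{pro}
\begin{proof}
(a) At most $(r-1)\sigma_{r-1}$ pairs have $-t\in\supp u$. For any other pair, $u+2t\in S(r+1)$, and $t$ is heavy for the boundary class $g=\pi(u+2t)$. If $g\in Y$, then $\eta(g)-t\in W(r-1)$ represents $mg-\pi(t)=\pi(mu+\mu t)$, so the pair is good.

A class $g\notin Y$ arises from at most $Z(g)$ pairs. It has $Z(g)\ge2r+1$, so $Z(g)<2(Z(g)-r)$. By Lemma~\ref{lem:boundary}(d), the nonnegative numbers $Z(g)-r$ add up to $(r-1)\sigma_{r-1}>0$. Hence fewer than $2(r-1)\sigma_{r-1}$ further pairs are bad.

(b) Suppose $\mu\pi(\epsilon_i)\ne0$. If $(u,\epsilon_i)$ and $(u,-\epsilon_i)$ are both good, we obtain two words of $W(r-1)$ whose images differ by $2\mu\pi(\epsilon_i)$. This element is nonzero because $N$ is odd. Since $K=0$, different $u$ give different pairs of words. By Lemma~\ref{lem:overlap} and \eqref{eq:rec}, there are at most $(r-1)\sigma_{r-1}/n$ such $u$.

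If $c$ indices have $\mu\pi(\epsilon_i)\ne0$, there are thus at least
\[
c\Bigl(1-\frac{r-1}n\Bigr)\sigma_{r-1}\ge(c-r+1)\sigma_{r-1}
\]
bad pairs. Now (a) gives $c<4(r-1)$.
\end{proof}

\subsection{Small Boundary Classes}
The last condition is needed only when $m$ is small.

\begin{pro}\label{pro:lines}
Let $j\ge1$ and $\Gamma=\{b\in S(r):f(\pi(b))\le j+1\}$. If
\[
r|\Gamma|>\bigl(r-1+\max\{r+2,\,2j+2\}\bigr)\sigma_{r-1},
\]
then $2n-r-1\le j(j-1)$.
\end{pro}
\begin{proof}
By \eqref{eq:excess}, $\sum_{b\in\Gamma}w(b)\ge r|\Gamma|-(r-1)\sigma_{r-1}$. So for some $a\in S(r-1)$, more than $\max\{r+2,2j+2\}$ directions $t$ satisfy $a-t\in\Gamma$. Call these directions \emph{thin}.

Call $x\in S(r+2)$ a \emph{line} if $\pi(x)=\pi(a)$, and say that $t$ lies on $x$ if $t\in\supp x$. No direction of $\supp a$ lies on a line, for otherwise $|x-a|\le2r-1$. For $t\notin\supp a$, the map $x\mapsto x-t$ matches the lines through $t$ with the words of weight $r+1$ in $F(\pi(a-t))$. It is onto because no such word has $-t$ in its support, by Lemma~\ref{lem:boundary}(a). The same lemma shows that two directions outside $\supp a$, neither equal nor opposite, lie on exactly one common line. Also, a thin direction lies on at most $j$ lines.

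If a line $x$ misses a thin direction $t$, then the directions on $x$ other than $-t$ lie on distinct lines through $t$. So a line with $w(x)\ge j+2$ contains every thin direction, and a line with $w(x)=j+1$ contains $t$ or $-t$ for every thin $t$. There are too many thin directions for either to happen. Hence $w(x)\le j$ for all lines.

The lines through a thin $t$ cover all directions outside $\supp a\cup\{\pm t\}$. There are at least $2n-r-1$ of these, and each line covers at most $j-1$.
\end{proof}

\begin{cor}\label{cor:lines}
\textup{(a)} If $z=r\ge3$ and $m\ge4$, then $m\ge r+2$. \textup{(b)} $(n,r)\ne(22,8)$.
\end{cor}
\begin{proof}
(a) Take $j=m-1$, so that $|\Gamma|=|Y|$ and $2n=(r+1)j$. By \eqref{eq:Y} and \eqref{eq:rec}, $r|\Gamma|>(2n-r+1)\sigma_{r-1}$. Since $j,r\ge3$, we have $2n-2(r-1)\ge\max\{r+2,2j+2\}$. The proposition gives $(r+1)(j-1)\le j(j-1)$.

(b) Here $m=5$ and $z=0$. Take $j=5$. Outside $\Gamma$ we have $Z\ge18$, so $18|\Gamma|\ge10\sigma_8-7\sigma_7\ge48\sigma_7$. Hence $8|\Gamma|>19\sigma_7$, and the proposition gives $35\le20$.
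\end{proof}

\section{Nonexistence Results}\label{sec:main}
We now prove Theorem~\ref{thm:main}. Suppose that a lattice tiling exists, and keep the notation of Section~\ref{sec:nec}. Let $\kappa(a)$ be the largest divisor of $N$ whose prime factors all divide $a$. Then $|G[a]|\le\kappa(a)$. Since $y\equiv-z\pmod m$, every prime factor of $\kappa(m)$ is an odd divisor of $M_r(z)$.

\subsection{Radii $2$ and $3$}
Let $r=2$. Then $n\ge6$ by Theorem~\ref{thm:post}. If $z\le1$, then $M_2(z)\le2$, so $K=0$. This contradicts Proposition~\ref{pro:count}(a), because $\Theta>1$.

Now let $z=2$. If $g\in Y$ and $\eta(g)=0$, then two opposite directions $\pm t$ are heavy for $g$. Lemma~\ref{lem:overlap} with $k=4\pi(t)$ allows at most two such $g$ for each pair $\pm t$. Thus $\gamma_1\le2n/N<1/n$, and
\[
2\delta-1-\gamma_1>1-\frac{11}{3n}>\frac2n.
\]
Proposition~\ref{pro:kernel} gives $K=0$. By Proposition~\ref{pro:mu}(b), at least $2n-6$ directions have their image in $G[\mu]$. Since $(2n-6)^2\ge6n$, part (a) provides a good pair $(u,t)$ of such directions. Then $m\pi(u)=\pi(t')$ for a direction $t'$. Doubling gives $\pi(u)=\pi(2t')$, which contradicts injectivity on $B(2)$.

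Let $r=3$. Then $n\ge7$. If $n$ is odd, then $z=1$, and Corollary~\ref{cor:z1} excludes $n\ge9$. For $n=7$ we have $m=4$, so $|K|=1<\Theta$.

If $n$ is even, then $z=3$. For $n\ge12$ we have $2\delta-1=1-\frac9{2n}>\frac6n$, so $K=0$ by Proposition~\ref{pro:kernel}. For $n=8,10$ the numbers $m=5,6$ are prime to $N=833,1561$ respectively, so again $K=0$. By Proposition~\ref{pro:mu}(b), the order of some $\pi(\epsilon_i)$ divides $\gcd(\mu,N)$, and this order is at least $7$. But $y=2\mu-1$ gives $6N=M_3(y)\equiv-6\pmod\mu$, so $\gcd(\mu,N)\le3$. This is a contradiction.

\subsection{The Remaining Parameters}
From now on $r\ge4$ and $N<2^{30}$. If $r\ge11$, then $N\ge y^{11}/11!$ forces $n\le15$, and Theorem~\ref{thm:post} applies. For $r\le10$, that theorem and the bound $N\ge y^r/r!$ leave the following ranges.
\[
\begin{array}{c|ccccccc}
r&4&5&6&7&8&9&10\\\hline
n\ge&8&10&11&13&14&15&17\\
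n\le&199&82&47&32&24&20&17
\end{array}
\]
In all of them $2n\ge3(r+1)$, so $m\ge4$. By Corollary~\ref{cor:lines} we may discard $(22,8)$, as well as all pairs with $z=r$ and $m\le r+1$.

For the remaining pairs with $z<r$ we have $\Theta>1$. Indeed,
\[
2n-\frac{r(r-1)}{z+1}\ge2.
\]
For $z\ge2$ this follows from $2n\ge3(r+1)$. For $z=1$ we have $r\le9$ and $2n\ge4r+2$. For $z=0$ we have $r\le6$ and $2n\ge5r+4$. If $z\le r-3$, the product in $\Theta$ exceeds $9$, so $\Theta>18/11$. If $z\ge r-2$, then $\Theta\ge(2n-r)/(r+1)>1$.

It remains to compute $\kappa$.

\smallskip\noindent\emph{Radius $4$.}
We have $M_4(z)=9,24,81,216,3\cdot163$ for $z=0,\dots,4$, and $m\le80$. So $\kappa(m)$ is a power of $3$. If $z=4$, then $2y\equiv-3\pmod\mu$ and $16M_4(3/2)=3^6$, so $\kappa(\mu)$ is also a power of $3$.

By Hensel's lemma, applied to $M_4(y)$ for $3\nmid y$ and to $M_4(3v)/9$ for $y=3v$, we have $3^7\mid M_4(y)$ only if $y\equiv\pm322\pmod{3^7}$ or $y\equiv\pm120\pmod{3^6}$. No odd $y\le399$ qualifies. Since $24N=M_4(y)$,
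\begin{equation}\label{eq:243}
\kappa(m)\le243,\qquad\text{and }\kappa(\mu)\le243\text{ if }z=4.
\end{equation}

\smallskip\noindent\emph{Radii $5$ to $10$.}
For $r=5$ we have $m\le28$ and $M_5(z)=120,1320,7320$ for $z=1,3,5$. So only the primes $3$, $5$ and $11$ can divide $\kappa(m)$. For $r\ge6$ we have $m\le14$. The rule \eqref{eq:lucas} decides at once whether one of these small primes divides $N$. The remaining pairs with $r\ge5$ and $\kappa(m)>1$ are exactly those in Table~\ref{tab}, which also lists three pairs with $r=4$ that are needed below.

\begin{table}[ht]
\centering
\caption{Values of $\kappa(m)$ and $\Theta$}\label{tab}
\begin{tabular}{c|rr|r|r|r}
$(n,r)$&$m$&$z$&$N$&$\kappa(m)$&$\lfloor\Theta\rfloor$\\\hline
$(13,4)$&6&3&22569&3&4\\
$(21,4)$&9&2&143529&3&79\\
$(28,4)$&12&3&441729&9&10\\\hline
$(13,5)$&5&3&124515&5&18\\
$(14,5)$&5&1&177045&5&1097\\
$(31,5)$&11&3&8332863&11&117\\
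$(64,5)$&22&3&298228865&11&524\\\hline
$(17,6)$&5&0&2668525&25&36059\\
$(32,6)$&10&5&106114625&125&8\\
$(42,6)$&13&6&527810725&13&--\\
$(44,6)$&13&2&695049433&13&63279\\\hline
$(18,7)$&5&3&20103025&25&708\\
$(22,7)$&6&3&77500017&27&1698\\
$(25,7)$&7&5&184327311&7&38\\
$(26,7)$&7&3&240673265&7&3473\\
$(27,7)$&7&1&311207743&7&751609
\end{tabular}
\end{table}

\subsection{The Case $z<r$}
Proposition~\ref{pro:count}(a) requires $\kappa(m)\ge|K|\ge\Theta>1$.

For $r\ge5$, Table~\ref{tab} leaves only $(32,6)$. In dimension $32$, the set $W(5)$ has $3\cdot64+24\binom{32}2=12096$ words with $w<3$. So $\gamma_3\le125\cdot12096/N<0.015$. Since $2\delta-1>0.41$, we get $3(2\delta-1-\gamma_3)>1>30/32$. This contradicts Proposition~\ref{pro:kernel}.

For $r=4$ we must have $3\mid m$. The possible dimensions for $z=0,1,2,3$ then run in steps of $15$ from $n=22,14,21,13$ respectively. Table~\ref{tab} excludes $n=13,21,28$. For the other dimensions with $z\le2$ we have $\Theta>243$, contrary to \eqref{eq:243}. For $z=3$ and $n\ge43$ we have $\gamma_1=0$ and $2\delta-1=\frac35-\frac{28}{5n}>\frac{12}n$, contrary to Proposition~\ref{pro:kernel}.

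\subsection{The Case $z=r$}
Here $2n=(r+1)(m-1)$ and $m\ge r+2$. The remaining pairs are
\[
(15,4),(20,4),\dots,(195,4);\quad(18,5),(21,5),\dots,(81,5);\quad(28,6),(35,6),(42,6);\quad(32,7).
\]

We first show that $K=0$. We have $\kappa(m)=1$ except possibly when $r=4$ and $n\ge20$, or when $(n,r)=(42,6)$. In these cases $\gamma_1\le243/N<0.01$. Moreover, $2\delta-1-r(r-1)/n$ is at least $0.08$ in the first case and exceeds $0.04$ in the second. So Proposition~\ref{pro:kernel} gives $K=0$.

By Proposition~\ref{pro:mu}(b), the group $G[\mu]$ contains the image of a Lee ball of radius $r$ and dimension $n-4r+5$. For $r=4$ this gives $\kappa(\mu)\ge|B^4(4)|=321$, contrary to \eqref{eq:243}. For $r\ge5$ it gives $\kappa(\mu)\ge|B^3(5)|=231$.

For $r=5$ we have $y\equiv-2\pmod\mu$ and $M_5(2)=450$, so only the primes $3$ and $5$ can divide $\kappa(\mu)$. By \eqref{eq:lucas}, $\kappa(\mu)>1$ only for
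\[
n=21,30,36,39,48,57,66,75,\qquad\text{where}\quad\kappa(\mu)=9,3,5,3,81,3,3,9.
\]
For the last four pairs in the list, $\kappa(\mu)=1,1,25,1$. All of these values are less than $231$. This contradiction completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding Remarks}
The results of Section~\ref{sec:nec} hold for all $n$ and all $r\ge2$. The bound $2^{30}$ serves only to limit the radius and to control $\kappa(m)$ and $\kappa(\mu)$. We have not obtained a short proof of the full theorem of \cite{CHL1}, and we leave two questions.
\begin{enumerate}
\item[(a)] Can the arithmetic bounds on $G[m]$ and $G[\mu]$ be replaced by a short argument valid for every radius?
\item[(b)] Lemma~\ref{lem:overlap} holds with little change for arbitrary tilings, but \eqref{eq:scalar} uses the group structure. Is there an equally simple substitute for \eqref{eq:scalar} when the centers do not form a lattice?
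\end{enumerate}

\end{document}
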